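\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\pert}{{\rm pert}}
\newcommand{\tail}{{\rm tail}}
\newcommand{\wt}{{\rm wt}}

\title{Counting Perturbations of Weakly Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We count the combinatorially different ways to perturb an $n$-gon into a simple closed curve in $2^{O(\sqrt n\log n)}$ time, and show that this problem is \#P-complete. For a polygon that alternates between two points, the perturbations are meanders. We compute the $n$th meander number, and the number of ways to fold a strip of $n$ stamps, in $2^{O(\sqrt n)}$ time; earlier algorithms take exponential time. Both algorithms follow from a general result: any local weight function on $q$ colors can be summed over \emph{all} planar quadrangulations with $n$ faces using $q^{O(\sqrt n)}$ operations.
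\end{abstract}

\paragraph{Keywords:} weakly simple polygon, meander, stamp folding, planar map, subexponential algorithm
\paragraph{MSC:} 05A15, 05C10, 05C30, 68Q17, 68R10.

\section{Introduction}

A polygon is \emph{weakly simple} if an arbitrarily small perturbation turns it into a simple closed curve. Deciding whether such a perturbation exists is well understood. Following Cortese et al.~\cite{CDPP09} and Chang, Erickson, and Xu~\cite{CEX15}, Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET17} gave an $O(n\log n)$-time algorithm, and efficient algorithms are now also known for drawings of arbitrary graphs~\cite{AFT19,FK18}.

Much less is known about the set of \emph{all} perturbations. A polygon that never doubles back has at most one, up to combinatorial equivalence. In general there can be exponentially many, as Akitaya et al.~\cite{AAET17} illustrate with a polygon that alternates between two points.

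That example contains a classical problem. A \emph{meander} is a simple closed curve (the \emph{river}) that crosses an oriented line (the \emph{road}) transversely, considered up to orientation-preserving homeomorphism. Let $M_n$ be the number of meanders with $2n$ crossings. The $2n$-gon that alternates between two points has exactly $2nM_n$ perturbations. The closely related problem of counting the foldings of a strip of stamps was studied by Touchard~\cite{Tou50}, Koehler~\cite{Koe68}, and Lunnon~\cite{Lun68}; see~\cite{DGG97,Leg14} for its history and its role in statistical physics. No usable formula is known for either sequence. The known values come from exponential-time methods, notably Jensen's transfer matrix algorithm~\cite{Jen00}. The same is true for the number of closed curves with $n$ self-crossings~\cite{GD98,JZ02}. To our knowledge, the following are the first subexponential bounds for these problems.

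\begin{theorem}\label{thm:polygon}
The number of combinatorially different perturbations of a polygon with $n$ vertices can be computed in $2^{O(\sqrt n\log n)}$ time. If it is positive, a uniformly random perturbation can be generated in the same expected time. Computing this number is \#P-complete under Turing reductions.
\end{theorem}

\begin{theorem}\label{thm:meander}
The meander number $M_n$ and the number of foldings of a strip of $n$ labeled stamps can be computed in $2^{O(\sqrt n)}$ time. The number of rooted closed curves in the sphere with $n$ self-crossings can be computed in $2^{O(\sqrt n\log n)}$ time.
\end{theorem}

The algorithms are instances of one general result. A \emph{local model} gives each colored quadrangulation a weight that is a product over its vertices, edges, and faces (see Section~\ref{sec:prelim}). Its \emph{partition function} $Z_n$ sums this weight over all rooted planar quadrangulations with $n$ faces and all their colorings. Such sums include the planar coefficients of all multi-matrix models with quartic interactions.

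\begin{theorem}\label{thm:main}
Given $n$ and a local model with $q\ge2$ colors over a commutative ring, $Z_n$ can be computed with $q^{O(\sqrt n)}$ ring operations.
\end{theorem}

The exponent in Theorem~\ref{thm:main} is optimal under the exponential time hypothesis (Remark~\ref{rem:eth}).

On a \emph{given} planar graph, such a bound follows from planar separators. Here the graph is itself being summed over. A typical graph has many small separators, and it must be counted exactly once. We cut at thin breadth-first layers, an idea that goes back to Baker~\cite{Bak94} and was used by Marx and Miltzow~\cite{MM16} to count triangulations of a given point set. We cancel multiple counting by inclusion--exclusion over thin layers, in the spirit of Zbarsky's algorithm for self-avoiding walks in the square lattice~\cite{Zba19}. The new ingredient is a way to do this without any underlying point set or lattice, on the labeled trees of Cori, Vauquelin, and Schaeffer~\cite{CV81,Sch98}.

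Section~\ref{sec:pre} rewrites $Z_n$ as a sum over trees decorated with words. Section~\ref{sec:plateau} evaluates that sum using only words of length $O(\sqrt n)$. Sections~\ref{sec:polygon} and~\ref{sec:meander} construct local models for perturbations and meanders, and Section~\ref{sec:hard} proves hardness.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Polygons and signatures.}
We use the terminology of~\cite{AAET17,CEX15}. Let $P$ be a polygon with $n$ vertices, in which consecutive vertices are distinct and no edge is vertical. If the interiors of two edges meet in exactly one point, then $P$ has no perturbation, so we assume that this does not happen. Vertices may coincide and may lie in the interior of edges.

The \emph{image graph} $G$ has a \emph{node} at every point occupied by a vertex, and a \emph{segment} between any two nodes that are consecutive along an edge. It is a connected plane graph with $O(n)$ segments. Thicken every node to a \emph{disk} and every segment to a \emph{corridor}.

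A \emph{signature} $\sigma$ assigns to each segment a bottom-to-top order of the edges that contain it. If we draw the edges through every corridor in this order, then $P$ pairs up their endpoints on the boundary of each disk. We call $\sigma$ \emph{simple} if no two pairs interleave on any disk. The polygon is weakly simple if and only if it has a simple signature, and two perturbations are \emph{combinatorially different} if their signatures differ~\cite{AAET17,CEX15}. We write $\pert(P)$ for the number of simple signatures.

\begin{lemma}\label{lem:acyclic}
In a simple signature, two edges have the same order in all segments that they share, and the relation ``is below in some segment'' is acyclic.
\end{lemma}
\begin{proof}
Two edges that pass through a node cannot swap there. This proves the first claim and excludes cycles of length two. In a shortest cycle, let $e$ be an edge whose right endpoint is leftmost. Both neighbors of $e$ in the cycle contain the last segment of $e$, where one lies below $e$ and the other above. So $e$ can be skipped, a contradiction.
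\end{proof}

\medskip\noindent{\bf Local models.}
A \emph{planar map} is a connected multigraph embedded in the sphere, up to orientation-preserving homeomorphism. A \emph{dart} is a directed edge, and a map is \emph{rooted} if one dart is distinguished. A \emph{quadrangulation} is a planar map in which every face has degree four. With $n$ faces, it has $4n$ darts.

A \emph{local model} consists of a set $\Sigma$ of $q$ colors and three functions $w_V,w_E,w_F$ with values in a commutative ring $R$. A \emph{coloring} assigns a color to every vertex and every dart. Its weight is the product of the following factors.
\begin{itemize}\itemsep -1pt
\item For each vertex, $w_V$ of its color.
\item For each edge, $w_E$ of the unordered pair of colors of its darts.
\item For each face, $w_F$ of the counterclockwise cyclic sequence of colors of its four vertices and four darts.
\end{itemize}
Let $Z_n$ be the total weight of all colorings of all rooted quadrangulations with $n$ faces. By copying information onto darts, we may also color edges and faces, and let the weight of an edge depend on its endpoints and its incident faces. This only raises $q$ to a constant power.

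\medskip\noindent{\bf Labeled trees.}
A \emph{well-labeled tree} is a rooted plane tree with positive integer labels, in which the root has label~$1$ and adjacent labels differ by at most~$1$. If it has $n$ edges, its contour walk visits corners $c_0,c_1,\ldots,c_{2n}$, where $c_{2n}$ is the same corner as $c_0$. We write $\ell(c)$ for the label at a corner $c$, and $c^+$ for the next corner. If $\ell(c)\ge 2$, let $s(c)$ be the first later corner with a smaller label.

Add a vertex $v_0$. From each corner $c$ draw an \emph{arc} to $s(c)$, or to $v_0$ if $\ell(c)=1$. Delete the tree edges, and root the result at the arc of $c_0$. We use the following theorem~\cite{CV81,Sch98}; see also~\cite{CS04}.
\begin{quote}
This construction is a bijection between well-labeled trees with $n$ edges and rooted quadrangulations with $n$ faces. The faces correspond to the tree edges. Suppose that the contour traverses a tree edge from $c$ to $c^+$, and in the opposite direction from $d$ to $d^+$. If $\ell(c^+)=\ell(c)$, its face is bounded by the arcs of $c,c^+,d,d^+$. If $\ell(c^+)=\ell(c)+1$, its face is bounded by the arcs of $c,s(c^+),c^+,d$.
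\end{quote}
We direct the contour so that these lists are in counterclockwise order.

\section{Preprocessing}\label{sec:pre}

In this section we express $Z_n$ as a sum over trees in which every factor of the weight can be read off at a single tree edge.

\subsection{Types}

Let $\Gamma=\Sigma^4$. In a colored quadrangulation, the \emph{type} $x(c)\in\Gamma$ of a corner $c$ lists the colors of the two endpoints and the two darts of its arc. An arbitrary assignment of types comes from a coloring if and only if, in every face, consecutive arcs agree on the color of their common vertex.

For a tree edge $e$, let $\omega(e)=0$ if this agreement fails in the face of $e$. Otherwise, let $\omega(e)$ be the product of the weights of
\begin{itemize}\itemsep -1pt
\item the face of $e$,
\item the endpoint of $e$ farther from the root, and
\item the arcs of the two corners at which the traversals of $e$ begin.
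\end{itemize}
The product of all $\omega(e)$ accounts for every weight exactly once, except for the weights of the root of the tree and of $v_0$. The product of these two is a function $\rho(x(c_0))$.

The value $\omega(e)$ depends only on the difference of the labels along $e$, the types of the four corners at $e$, and, if the labels differ, the type of $s(c^+)$, where $c\to c^+$ is the ascending traversal of $e$. Only the last dependence is nonlocal. We remove it by storing at each corner $c$ the types of $c,s(c),s(s(c)),\ldots$

\subsection{Word trees}

A \emph{word tree} is a rooted plane tree with nonnegative labels, in which adjacent labels differ by at most~$1$ and every vertex of label $0$ is a leaf, called a \emph{port}. A port has two corners, for the arrival and the departure of the contour. Any other vertex with $k$ children has $k+1$ corners. Each corner $c$ carries a word $g(c)$ of length $\ell(c)+1$ over $\Gamma$, subject to one rule.
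\begin{itemize}
\item[(W)] If the contour traverses an edge from $c$ to $c^+$, then $g(c)$ and $g(c^+)$ have the same last $\ell(c)$ letters.
\end{itemize}
We write $\bar g$ for the first letter of a word $g$, and $\tail(g)$ for the rest.

Suppose that the contour goes down an edge from a corner with word $g$ to one with word $f$, and later returns from $f'$ to $g'$. We evaluate $\omega$ for this edge using $\bar g,\bar f,\bar f',\bar g'$ as the types of its four corners. As the type of $s(c^+)$ we use the second letter of the word reached by the ascending traversal. Call the result $\Omega(g,f,f',g')$, and set $\Omega=0$ for all quadruples that violate (W) or the conditions on lengths. The weight $\wt(T)$ of a word tree $T$ is the product of $\Omega$ over its edges.

A word tree whose root has label $1$ is called a \emph{body}. Fix a letter $\bot\in\Gamma$.

\begin{lemma}\label{lem:words}
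We have $Z_n=\sum_{a\in\Gamma}\rho(a)\sum_T\wt(T)$. The inner sum is over all bodies with $n$ edges and no ports whose first and last corners both carry the word $a\bot$.
\end{lemma}
\begin{proof}
Consider a well-labeled tree, and use the convention $g(s(c))=\bot$ when $\ell(c)=1$. We claim that words with $\tail(g(c_{2n}))=\bot$ satisfy (W) if and only if $\tail(g(c))=g(s(c))$ for all $c$.

Proceed backwards along the contour, assuming the identity for all corners after $c$. It suffices to show that the last $\ell(c)$ letters of $g(c^+)$ spell $g(s(c))$. If the step from $c$ descends, they spell $g(c^+)$, and $c^+=s(c)$. If it is level, they spell $g(s(c^+))$, and $s(c^+)=s(c)$. If it ascends, they spell $g(s(s(c^+)))$, and $s(s(c^+))=s(c)$. This proves the claim.

Hence the words are determined by their first letters, which form an arbitrary assignment of types with $x(c_0)=x(c_{2n})$. Moreover, $\Omega$ agrees with $\omega$ on every edge.
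\end{proof}

\section{Plateau elimination}\label{sec:plateau}

\subsection{Overview}

The sum in Lemma~\ref{lem:words} can be evaluated by dynamic programming over subtrees, but the words may have length $\Theta(n)$. We shorten them by detaching high parts of the tree. A high part that meets the rest of the tree in few places can be summarized by a small table, which is computed with its labels shifted down. Section~\ref{ssec:detach} describes this operation. Section~\ref{ssec:mark} shows how to apply it without counting a tree more than once, and Section~\ref{ssec:alg} gives the algorithm. Throughout, let $K=\lfloor\sqrt n\rfloor+1$.

\subsection{Detaching a plateau}\label{ssec:detach}

A \emph{plateau of level} $\ell\ge1$ in a body is a connected component of the subgraph induced by the vertices of label at least $\ell$. There is exactly one plateau of level $1$, the \emph{main} plateau. The \emph{children} of a plateau of level $\ell$ are the plateaus of level $\ell+1$ that it contains.

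Let $U$ be a plateau of level $i+1\ge2$. One edge, its \emph{entrance}, leads from $U$ towards the root. All other edges that leave $U$ are its \emph{exits}. The outer endpoints of the entrance and the exits have label $i$. If $U$ has $m$ exits, then the contour passes through $U$ in $m+1$ stretches. For $k=0,\ldots,m$, let $p_k$ and $p'_k$ be the corners of label $i$ at which the $k$th stretch begins and ends.

A \emph{fragment} is a body together with an extra edge that joins its root to a new root of label $0$. The new root has two corners, each with a one-letter word. The extra edge obeys (W) and contributes its factor $\Omega$ to the weight.

\begin{lemma}\label{lem:detach}
We have $\tail(g(p_k))=\tail(g(p'_k))$ for all $k$. Fix any words at $p_0,p'_0,\ldots,p_m,p'_m$ with this property. Then the possible choices for $U$, with its entrance, exits, and words, are in weight-preserving bijection with the fragments that have $m$ ports and whose corners of label $0$ carry the letters $\bar g(p_0),\bar g(p'_0),\ldots,\bar g(p_m),\bar g(p'_m)$ in contour order.
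\end{lemma}
\begin{proof}
Every step from $p_k$ to $p'_k$ starts at a label of at least $i$. By (W), all words in this stretch have the same last $i$ letters, namely $\tail(g(p_k))$. Delete these letters in every stretch and subtract $i$ from all labels. This preserves (W) and yields a fragment. The inverse operation appends the prescribed tails. The weights do not change, since $\omega$ reads only first letters, and second letters at corners inside $U$.
\end{proof}

\subsection{Markings}\label{ssec:mark}

Call a plateau of level at least $2$ \emph{thin} if it has fewer than $K$ exits. For a plateau $U$ and $j\ge0$, consider all sequences $U=U_0,U_1,\ldots,U_j$ in which each plateau is a child of the previous one. Put $\gamma_j(U)=1$ if in every such sequence one of $U_1,\ldots,U_j$ is thin, and $\gamma_j(U)=0$ otherwise. These values are not affected by detaching $U$. Clearly $\gamma_0=0$, and for $j\ge1$,
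\begin{equation}\label{eq:gamma}
\gamma_j(U)=\prod_{U'\text{ child of }U}\Bigl(\gamma_{j-1}(U')+[U'\text{ is thin}]\,\bigl(1-\gamma_{j-1}(U')\bigr)\Bigr),
\end{equation}
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. For a body $T$, we write $\gamma_j(T)$ for the value at its main plateau.

\begin{lemma}\label{lem:thin}
In a body with at most $n$ edges, $\gamma_K(U)=1$ for every plateau $U$.
\end{lemma}
\begin{proof}
Plateaus of different levels have disjoint sets of exits. If none of $U_1,\ldots,U_K$ were thin, the body would have at least $K^2>n$ edges.
\end{proof}

For $j\geq 1$, a \emph{$j$-marking} of a body is a set of pairwise disjoint thin plateaus, of levels between $2$ and $j+1$, that cover all vertices of label greater than $j$. Its \emph{value} is the product of $1-\gamma_{j-i}(U)$ over the marked plateaus $U$, where $i+1$ is the level of $U$.

\begin{lemma}\label{lem:mark}
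The values of all $j$-markings of a body $T$ sum to $\gamma_j(T)$.
\end{lemma}
\begin{proof}
Expand~\eqref{eq:gamma} recursively, starting at the main plateau. For each child, either take the second summand and mark the child, or take the first summand and expand further. A plateau of level $i+1$ is reached with index $j-i$. An unmarked plateau of level $j+1$ therefore contributes the factor $\gamma_0=0$. The remaining terms are the values of the $j$-markings.
\end{proof}

\subsection{The summation algorithm}\label{ssec:alg}

We compute with polynomials over $R$ in a commuting variable $z$ and noncommuting variables $\langle a,b\rangle$, for $a,b\in\Gamma$. All monomials of degree greater than $n$ in $z$, or with at least $K$ noncommuting factors, are set to zero. The \emph{monomial} of a word tree is $z^{\#\text{edges}}$ times the product of $\langle a,b\rangle$ over its ports in contour order, where $a$ and $b$ are the letters at the arrival and departure corners.

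For $1\le j\le K$ and $0\le i\le j$, and for words $g,h$ of length $i+1$, we define polynomials $S_j(g,h)$ as follows. If $i=0$, then $S_j(g,h)=\langle g,h\rangle$. If $i\ge1$, then
\begin{equation}\label{eq:S}
S_j(g,h)=[g=h]+\sum_{g'\in\Gamma^{i+1}}\bigl(E_j(g,g')+H_j(g,g')\bigr)\,S_j(g',h).
\end{equation}
The term $E_j$ stands for an ordinary edge and the subtree below it:
\begin{equation}\label{eq:E}
E_j(g,g')=z\sum_{f,f'}\Omega(g,f,f',g')\,S_j(f,f'),
\end{equation}
where $f$ and $f'$ range over words of equal length at most $j+1$.

The term $H_j$ stands for a marked plateau and the subtrees below its exits. Its tables are $F_0=0$ and, for $j\ge 1$,
\begin{equation}\label{eq:F}
F_j(a,b)=z\sum_{f,f'\in\Gamma^2}\Omega(a,f,f',b)\,S_j(f,f')\qquad(a,b\in\Gamma).
\end{equation}
We put
\begin{equation}\label{eq:H}
H_j(g,g')=\sum_{m=0}^{K-1}\ \sum_{f_1,f'_1,\ldots,f_m,f'_m}\lambda\cdot S_j(f_1,f'_1)\cdots S_j(f_m,f'_m).
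\end{equation}
Here the words $f_k,f'_k$ have length $i+1$, and the two words in each of the pairs $(g,f_1),(f'_1,f_2),\ldots,(f'_m,g')$ must have equal tails. For $m=0$ the only pair is $(g,g')$. The factor $\lambda\in R[z]$ is the coefficient of $\langle\bar f_1,\bar f'_1\rangle\cdots\langle\bar f_m,\bar f'_m\rangle$ in
\[
F_K(\bar g,\bar g')-F_{j-i}(\bar g,\bar g').
\]
Since $E_j$, $F_j$, and $H_j$ all contain a factor $z$, these equations determine the coefficients of each power of $z$ from those of smaller powers.

\begin{quote}
Algorithm {\sf plateau-sum}$(n)$.\\
For $d=0,1,\ldots,n$, compute the coefficients of $z^d$ in all $S_j(g,h)$ from \eqref{eq:S}--\eqref{eq:H}.\\
Return the coefficient of the monomial $z^n$ in $\sum_{a\in\Gamma}\rho(a)\,S_K(a\bot,a\bot)$.
\end{quote}

\begin{lemma}\label{lem:correct}
For $g,h\in\Gamma^2$, the polynomial $S_j(g,h)$ is the sum of $\gamma_j(T)\,\wt(T)$ times the monomial of $T$, over all bodies $T$ whose first and last corners carry $g$ and $h$.
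\end{lemma}
\begin{proof}
We use induction on the degree in $z$, simultaneously for all $j$.

Equation~\eqref{eq:S} lists, from left to right, the items that hang from a vertex of label $i$. An item is either an edge to a child of label at most $j$, or a \emph{slot} that leads to $m<K$ further vertices of label $i$. If we unfold \eqref{eq:S}, \eqref{eq:E}, and \eqref{eq:H} without expanding the factors $\lambda$, we obtain exactly one term for each tree built from such items and each assignment of words to its corners.

Consider a slot at a vertex of label $i$. By~\eqref{eq:F}, its factor $\lambda$ involves only bodies with fewer edges, so the induction hypothesis applies. Thus $\lambda$ is a sum over the fragments with the prescribed letters at their corners of label $0$. Each fragment is counted with its weight and its power of $z$, multiplied by $\gamma_K-\gamma_{j-i}$. By Lemma~\ref{lem:thin}, this multiplier is $1-\gamma_{j-i}$. By Lemma~\ref{lem:detach}, these fragments correspond bijectively to the ways of filling the slot with a thin plateau of level $i+1$.

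Filling all slots produces a body with a $j$-marking. Every such pair arises exactly once, since we recover the slots by deleting the marked plateaus. Its coefficient is $\wt(T)$ times the value of the marking. Now sum over the markings using Lemma~\ref{lem:mark}.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm {\sf plateau-sum}$(n)$ performs $|\Gamma|^{O(K)}n^{O(1)}$ ring operations.
\end{lemma}
\begin{proof}
All words have length at most $K+1$. Hence there are $K|\Gamma|^{O(K)}$ polynomials, each with $(n+1)|\Gamma|^{O(K)}$ coefficients. The sums in \eqref{eq:S}--\eqref{eq:F} have $|\Gamma|^{O(K)}$ terms. To evaluate~\eqref{eq:H}, fix $m$ and the first letters of all $f_k$ and $f'_k$. There are $|\Gamma|^{O(K)}$ such choices, and each determines $\lambda$. The remaining sum over the tails is one entry of a product of $m$ matrices with rows and columns indexed by $\Gamma^i$.
\end{proof}

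By Lemmas~\ref{lem:words}, \ref{lem:thin}, and~\ref{lem:correct}, the algorithm returns $Z_n$. Since $|\Gamma|=q^4$ and $K=O(\sqrt n)$, Theorem~\ref{thm:main} follows.

In our applications, $q$ is polynomial in $n$, and the weights are small integers or truncated integer polynomials in at most two variables. Every computed coefficient is a signed sum over marked word trees with at most $n$ edges, so it has polynomially many bits. The bounds on ring operations are therefore also time bounds.

\begin{remark}\label{rem:eth}
{\rm Under the exponential time hypothesis, no algorithm computes $Z_n$ for integer weights in time $f(n)\,q^{o(\sqrt n)}$, for any computable $f$. Indeed, \textsc{Grid Tiling} on a $k\times k$ grid with $D$ values cannot be solved in time $f(k)D^{o(k)}$~\cite[Chapter~14]{CFK15}. It asks for values on the edges of the grid that satisfy a constraint in each square. Glue two copies of the grid along their boundaries to obtain a quadrangulation $Q_0$ with $n=2k^2$ faces. Let the color of a dart be a dart of $Q_0$ together with a value. Use $0/1$ weights to require that edges and faces look like those of $Q_0$, that opposite darts have equal values, and that the constraints hold in the first copy. Any quadrangulation of nonzero weight is a branched cover of $Q_0$ with the same number of faces, so it equals $Q_0$. Thus $Z_n>0$ exactly for the solvable instances.}
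\end{remark}

\section{Counting perturbations}\label{sec:polygon}

A signature can have size $\Theta(n^2)$ when vertices lie in the interior of edges. We first encode each simple signature by a planar map with $O(n)$ edges, and then show that these maps can be recognized locally.

\medskip\noindent{\bf Tracks and contacts.}
The two long sides of a corridor are its \emph{lower} and \emph{upper wall}. A \emph{track} is an edge of $P$ or a wall. Its \emph{range} is the sequence of collinear segments along which it runs, and it has a left and a right end. The ends are matched by \emph{links}. One link joins the two edges at each vertex of $P$, and one link joins two walls along each disk boundary between consecutive corridors. The links arrange the tracks into cycles, namely $P$ and the boundaries of the faces of $G$. Let $t=O(n)$ be the number of tracks, which is also the number of links.

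Given any signature $\sigma$, we define a graph $X(\sigma)$ with a rotation system. Represent each track by a path with one vertex for each segment in its range, and join these paths by the links. In each segment, list the lower wall, the edges in the order given by $\sigma$, and the upper wall, and join consecutive tracks by \emph{rungs}. The counterclockwise order at each vertex is right, up, left, down.

Now contract every track to a single vertex. Rungs that join the same lower track to the same upper track in consecutive segments then bound faces of degree two. Replace each maximal run of such rungs by one edge, called a \emph{contact}, which records its interval of segments and which of its ends is lower. Call the result $Y(\sigma)$. It has the same genus as $X(\sigma)$, and it determines $\sigma$.

\begin{lemma}\label{lem:planar}
A signature $\sigma$ is simple if and only if $Y(\sigma)$ has genus $0$. In this case $Y(\sigma)$ has at most $4t$ edges.
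\end{lemma}
\begin{proof}
If $\sigma$ is simple, we can draw $X(\sigma)$ in the disks and corridors, with the rungs across the middle of each corridor. Conversely, suppose that $X(\sigma)$ has genus $0$. For each node $u$, the rungs of the corridors at $u$ and the wall links at $u$ form a simple cycle, whose order agrees with that of the disk boundary. The pieces of $P$ in the disk are chords of this cycle, and the rotation system puts all of them on the same side. So no two of them interleave.

For the size bound, consider a contact from $e$ up to $e'$ whose interval begins at a segment $s$. If $s$ is the first segment of $e$ or $e'$, charge the contact to that track. Each track is charged at most twice in this way. Otherwise, by Lemma~\ref{lem:acyclic}, $e$ is also below $e'$ in the preceding segment, and the tracks between them there do not continue into $s$. There is at least one such track, and we charge the lowest one. Each track is charged at most once in this way. Hence there are at most $3t$ contacts, in addition to the $t$ links.
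\end{proof}

\medskip\noindent{\bf Certificates.}
Let $\sigma$ be simple. Name each vertex of $Y(\sigma)$ by its track. Give it a \emph{height}, the length of a longest chain of contacts leading up to it. By Lemma~\ref{lem:acyclic}, heights are well defined and at most $t$. The following properties hold at a vertex named $e$.
\begin{enumerate}[label=(Y\arabic*)]\itemsep -1pt
\item\label{y1} In counterclockwise order we meet the right link, the contacts above $e$ from right to left, the left link, and the contacts below $e$ from left to right.
\item\label{y2} An upper wall has no contacts above it, and a lower wall has none below it. On every other side of a track, the intervals of the contacts partition its range, and consecutive contacts lead to different names.
\item\label{y3} Each link joins the two ends that it should join, and no contact joins two walls.
\item\label{y4} A lower wall has height $0$. The height of any other track is one more than the largest height among its contacts from below.
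\end{enumerate}
Local rules cannot prevent the sequence in \ref{y1} from repeating around a vertex. We therefore call each repetition a \emph{round}, and define a \emph{certificate} to be a planar map with names, heights, and intervals as above, in which every round satisfies \ref{y1}--\ref{y4} and there are exactly $t$ links.

\begin{lemma}\label{lem:certificate}
The certificates are exactly the maps $Y(\sigma)$ for simple signatures $\sigma$.
\end{lemma}
\begin{proof}
Take a certificate, and let $\mu(e)$ be the number of rounds named $e$. By \ref{y3}, $\mu$ is constant along each cycle of tracks.

Fix a segment $s$ and follow the contacts whose intervals contain $s$. Heights increase along contacts. So by \ref{y2}, the rounds whose ranges contain $s$ are partitioned into chains that run from the lower wall of $s$ to its upper wall. In particular, these two walls have the same value of $\mu$. The dual of $G$ is connected, so all walls have the same value. This value is positive because the map is nonempty. By \ref{y3}, every chain contains an edge of $P$, so $\mu$ is positive on $P$ as well.

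The number of links is $\sum_e\mu(e)$, and it equals $t$. Hence $\mu(e)=1$ for every track $e$. Each segment therefore has a single chain, and these chains define a signature $\sigma$. By \ref{y1} and \ref{y2} the map is $Y(\sigma)$, and \ref{y4} determines its heights. By Lemma~\ref{lem:planar}, $\sigma$ is simple.
\end{proof}

\medskip\noindent{\bf The local model.}
Walk around a round, starting from its right link. Color each corner with the following record:
\begin{itemize}\itemsep -1pt
\item the name and height of the vertex, and the current side (above or below);
\item the part of the range covered so far on this side, and the name at the other end of the last contact on this side, if any;
\item whether we have met a contact from below whose other end has height exactly one less.
\end{itemize}
There are $n^{O(1)}$ records, and a certificate determines them. Conditions \ref{y1}--\ref{y4} now say that, for each edge, the four corners next to it form an allowed quadruple. Since every contact covers a new part of the range, any allowed coloring splits each vertex into rounds.

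By Tutte's bijection~\cite{Tut63}, planar maps with $m$ edges correspond to quadrangulations with $m$ faces and a proper black and white coloring of the vertices. The corners of the map become the edges of the quadrangulation, and the edges of the map become its faces. Give a face weight $1$ if it represents an allowed contact, weight $y$ if it represents an allowed link, and weight $0$ otherwise. This is a local model over $\mathbb Z[y]/(y^{t+1})$ with $n^{O(1)}$ colors.

A certificate has no nontrivial automorphism, so one with $m$ edges can be rooted in exactly $4m$ ways. By Lemmas~\ref{lem:planar} and~\ref{lem:certificate},
\[
\pert(P)=\sum_{m=1}^{4t}\frac1{4m}\cdot\bigl(\text{coefficient of }y^t\text{ in }Z_m\bigr).
\]
Theorem~\ref{thm:main} evaluates this sum in $2^{O(\sqrt n\log n)}$ time.

We can also require that a track $e'$ be directly above a track $e$ in a segment $s$, by forbidding the contacts that contradict this. To sample, we fix the upper neighbor of each track in each segment in turn, with probabilities proportional to the resulting counts. This takes polynomially many counts and yields a uniformly random simple signature.

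\section{Meanders and stamp foldings}\label{sec:meander}

To remove the logarithm from the exponent, we need a model with a constant number of colors. The obstacle is that being a \emph{single} closed curve is a global property. We enforce it with signs, a variant of the familiar local representation of loop weights~\cite{BKW76}.

\medskip\noindent{\bf Meanders.}
Let $Q$ be a quadrangulation with $N=2n$ faces, whose edges are colored red and blue alternately around each face. The duals of the blue edges form disjoint simple closed curves, the \emph{roads}. The duals of the red edges form the \emph{rivers}. In each face, one road crosses one river.

Suppose that there is exactly one road and one river, and that $Q$ is rooted at a blue dart. Cutting the road at the root gives a meander, and every meander arises in this way exactly once. By symmetry between the colors, there are $2M_n$ rooted colored quadrangulations with one road and one river.

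Give each vertex a spin $\alpha(v)\in\{1,-1\}$, required to be equal at the two ends of every red edge. Let the weight be the product of the spins of all vertices and of all red edges, where a red edge takes the spin of its ends.

\begin{lemma}\label{lem:spin}
Fix $Q$, its edge colors, and one face. The total weight of all spin assignments with $\alpha=1$ on this face is $1$ if there is exactly one road, and $0$ otherwise.
\end{lemma}
\begin{proof}
The roads cut the sphere into regions, and each region retracts onto one component of the red subgraph. If this component has spin $\alpha$, it contributes $\alpha^\chi$, where $\chi$ is the Euler characteristic of the region. Two adjacent regions meet the fixed face, and their spins are $1$. Every other region contributes $1+(-1)^\chi$ to the sum, which vanishes if the region is a disk.

The adjacency graph of the regions is a tree with one edge for each road, and its leaves are disks. If there is one road, there are no other regions, and the sum is $1$. Otherwise the tree has two nonadjacent leaves. At least one of them avoids the fixed face, so the sum is $0$.
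\end{proof}

Introduce a second spin $\beta$ in the same way for the blue edges. Give each face on which $\alpha=\beta=1$ at all four vertices the additional factor $1+y$. By Lemma~\ref{lem:spin}, the coefficient of $y$ in $Z_N$ is $2N M_n$. The number of colors is constant, so Theorem~\ref{thm:main} computes $M_n$ in $2^{O(\sqrt n)}$ time.

\medskip\noindent{\bf Stamp foldings.}
Let $\overline M_n$ be the number of meanders with $2n$ crossings whose $n$ arcs below the road are pairwise nested. These are the \emph{semi-meanders}, and a strip of $n$ labeled stamps has $n\overline M_n$ foldings~\cite{DGG97,Leg14}.

Extend the previous model as follows. Label each vertex \emph{above} or \emph{below}, with equal labels along red edges and different labels along blue edges. Give each face a bit. Require that every red edge with both ends below separates faces with different bits. Give a factor $u$ to every blue edge that separates faces with different bits.

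When there is one road, the vertex labels orient it. In the terms containing exactly $u^2$, the bits divide the road into two intervals, and every arc below the road joins one interval to the other. If we cut the road where the bit changes from $1$ to $0$, this says exactly that the lower arcs are nested. Each semi-meander has $4N$ rootings and $N$ faces, so the coefficient of $yu^2$ in $Z_N$ is $4N^2\overline M_n$.

\medskip\noindent{\bf Closed curves.}
The dual of a rooted quadrangulation with $n$ faces is a rooted connected system of closed curves with $n$ crossings. Color the edges with $r$ colors, and require opposite edges of each face to have equal colors. A system of $k$ curves then has total weight $r^k$. So $Z_n$ is a polynomial in $r$ of degree at most $2n$, and its linear coefficient counts single curves. Interpolating at $r=1,\ldots,2n+1$ takes $2^{O(\sqrt n\log n)}$ time. This completes the proof of Theorem~\ref{thm:meander}.

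\section{Hardness of counting}\label{sec:hard}

A signature has polynomial size and can be tested for simplicity in polynomial time, so $\pert$ is in \#P. Counting independent sets in planar bipartite graphs is \#P-hard~\cite{Vad01}, and a two-page book embedding of such a graph can be found in polynomial time~\cite{FMP95}. Let $H$ be a planar bipartite graph with $m$ edges.

\medskip\noindent{\bf Construction.}
Draw the vertices of $H$ as disjoint intervals on the $x$-axis. Draw its edges as disjoint polygonal arcs above or below the axis, ending at distinct interior points of these intervals. Start with a simple polygon that runs along the axis from left to right and closes up far away. For each edge $uv$, reroute the polygon at $u$ along a thin detour. The detour follows one side of the arc, runs along a short piece of the interval of $v$, and returns along the other side of the arc. We call this short piece the \emph{overlap} of $uv$. All coordinates can be taken to be polynomially bounded integers.

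Each vertex $v$ now corresponds to a subpath $I_v$ of the polygon, consisting of its interval and its detours. At an overlap whose arc is above the axis, each of the two subpaths has the other on its left. If the arc is below the axis, each has the other on its right.

To \emph{triple} a subpath is to traverse it forward, backward, and forward again. Triple every $I_v$, and call the three traversals \emph{strands} $1$, $2$, and $3$. In the interior of each overlap, choose $k$ disjoint closed segments. Over each of them, triple one strand of each of the two subpaths: strand $1$ if the arc is above the axis, and strand $3$ otherwise. Call the resulting polygon $P_k$.

\begin{lemma}\label{lem:hard}
There is a constant $c>4$ such that
\[
\pert(P_k)=\sum_{W\subseteq V(H)}\bigl(4^{\,m-e(W)}c^{\,e(W)}\bigr)^k,
\]
where $e(W)$ is the number of edges of $H$ with both ends in $W$.
\end{lemma}
\begin{proof}
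Consider a simple signature. The three strands of $I_v$ keep their left-to-right order along $I_v$. This includes the passage across a chosen segment, since disjoint arcs that cross a corridor leave it in the order in which they enter. At the start of $I_v$, strand $1$ cannot lie between strands $2$ and $3$, which are joined there. At the end, strand $3$ cannot lie between strands $1$ and $2$. So strand $2$ is in the middle. Let $W$ be the set of vertices $v$ for which strand $1$ is leftmost.

In an overlap, the two subpaths diverge at both ends, which forces their strands into two consecutive groups in a fixed order. Hence $W$ determines the signature outside the $km$ chosen segments. Conversely, for every $W$, these orders satisfy the conditions at all nodes other than the endpoints of the chosen segments. The orders in the chosen segments can then be selected independently of each other.

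In a chosen segment of the edge $uv$, the two tripled strands are adjacent exactly when $u,v\in W$. If they are not adjacent, an ordinary strand separates them. Each then has two possible orders, by the argument above, for a total of $4$. If they are adjacent, the number of orders is a constant $c$ that includes these four. Write $a_1,a_2,a_3$ and $b_1,b_2,b_3$ for the pieces of the lower and upper tripled strand, numbered from the left entry to the right exit. Then $a_1,b_1,b_2,a_2,a_3,b_3$ is a fifth valid bottom-to-top order, so $c>4$.
\end{proof}

The numbers $4^{m-i}c^{\,i}$, for $0\le i\le m$, are distinct. The values $\pert(P_0),\ldots,\pert(P_m)$ therefore determine, through a Vandermonde system, the number of sets $W$ with $e(W)=i$ for each $i$. For $i=0$ this is the number of independent sets of $H$. Together with Section~\ref{sec:polygon}, this proves Theorem~\ref{thm:polygon}.

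\section{Conclusion}

One perturbation of a weakly simple polygon can be found in near-linear time. We have shown that counting all of them is \#P-complete but possible in subexponential time, and that the same method applies to every local model on planar maps. The results are asymptotic. The constants in our exponents are large, and we have not computed new meander numbers.

Several questions remain. Can $M_n$ be computed in time polynomial in $n$? Remark~\ref{rem:eth} does not rule this out, because it allows the model to depend on the input. For polygons, we do not know whether the logarithm in Theorem~\ref{thm:polygon} can be removed, or whether $2^{\Omega(\sqrt n)}$ time is necessary. It is also open whether $\pert(P)$ can be approximated in polynomial time.

\end{document}
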